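# Cones and the complicial model of $(\infty,\omega)$-categories

Claude

*Autonomous unpublished manuscript*

## Introduction

An $(\infty,n)$-category has objects, arrows between objects, arrows between arrows, and so on. Its composition laws hold up to coherent homotopy, and its arrows are invertible above dimension $n$. We allow $n\in\mathbb N\cup\{\omega\}$.

One way to make this precise is globular. A *non-complete $(\infty,n)$-category* is a presheaf of spaces on Joyal's category $\Theta_n$ that satisfies the Segal conditions. It is an *$(\infty,n)$-category* if it also satisfies Rezk's completeness conditions.

Another way is simplicial. An *$n$-complicial set* is a simplicial set with distinguished *thin* simplices, which play the role of identities, in which certain horns can be filled. It is *saturated* if the invertible simplices are thin.

The agreement of the two approaches is a conjecture going back to Street and Verity (see [Str87], [BSP21]). Verity treated the case $n=1$ [Ver08], and Gagna, Harpaz and Lanari the case $n=2$ [GHL22]. Loubaton proved the general case [Lou22], and I know of no independent proof. This text gives a shorter one, organized around the cone construction.

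The main theorem of [Lou22] has two assertions. The first is that saturated $n$-complicial sets model $(\infty,n)$-categories. We prove it for every $n$, including $\omega$. The second is that $n$-complicial sets model all non-complete $(\infty,n)$-categories. **As stated, this second assertion is false for $n\geq 1$.** Being thin is a property of an edge, whereas in a Segal space being an identity is a structure. We disprove the assertion and prove its corrected form. Call a Segal space *separated* if, for every $k$, the unit map from $k$-cells to $(k+1)$-cells is a monomorphism of spaces.

**Theorem (3.7).** *Let $n\in\mathbb N\cup\{\omega\}$. The saturated $n$-complicial model structure is a model of $(\infty,n)$-categories. The $n$-complicial model structure is a model of separated Segal spaces on $\Theta_n$.*

### Summary of results

**Chapter 1.** We extend the cone $C$ from globular sums to presheaves on $\Theta$. One induction on mapping cones of chain complexes gives the following.

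**Theorem (1.10 and 1.12).** *The functor $C$ preserves Segal equivalences, and sends the oriental $\mathrm O_n$ to $\mathrm O_{n+1}$ up to Segal equivalence.*

**Chapter 2.** We compute the cone of a suspension of stratified simplicial sets by means of one prism. This has two consequences.

**Corollaries (2.8 and 2.9).** *Up to homotopy, retracts of simplices are stable under wedges of suspensions. The globes generate the homotopy theory of complicial sets under colimits.*

**Chapter 3.** We send the $n$-simplex to $\mathrm O_n$. Compatibility with cones reduces all horn inclusions to three, of dimension at most two, and the thinness extensions follow from the horns. Chapter 2 then supplies an inverse functor.

### Earlier work

Besides general homotopy theory, we use the complicial model structures [Ver08, OR20], the basic facts on $\Theta$ and on Steiner's complexes [Ber02, Rez10, Ste04, Ste07], and the fibrant replacement of a simplex [Mae23, GOR23]. These are also inputs of [Lou22]. We use no result of that paper. In particular we need no Gray tensor product, Gray module, enriched Segal precategory, pasting theorem or unicity theorem, and no characterization of the identity functor of complicial sets.

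Several ideas come from elsewhere.

- The formulas for the cone of a suspension, the detection of equivalences by globes, and the comparison of an endofunctor with the identity through nerves of orientals are due to Loubaton [Lou22].
- The strictness of cones among weak $\omega$-categories appears in [Lou24, §2.3.3], and is close to Campion's pasting theorem [Cam23]. Buckley and Garner [BG16] describe the homs of a strict cone as slices. We give a direct proof of the form we need.
- Gepner and Heine [GH26] show that globular sums are retracts of orientals, following Campion's argument for cubes [Cam22]. We construct such retractions in the homotopy theory of complicial sets, where they replace the suspension and wedge theorems of [OR22, OR23].
- The adjunction in Theorem 3.7 is that of Ozornova and Rovelli [OR23].
- Lemmas 1.4 and 1.5 are versions of results of [BR20] and [Rez10].

### Conventions

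We use the language of $(\infty,1)$-categories. The class *generated* by a set of maps is the smallest class containing it that is stable under colimits, cobase change and two out of three.

A functor $T$ is *relatively cocontinuous* if it preserves colimits as a functor to objects under $T\emptyset$. Such a functor preserves pushouts. It sends one generated class into another as soon as it does so on generators. On a presheaf category, such functors and the transformations between them are obtained by extension from $\emptyset$ and the representables.

A map $A\to B$ is an *epimorphism* if $B\sqcup_AB\to B$ is invertible. For bipointed objects, $X\vee X'$ is the pushout gluing the second point of $X$ to the first point of $X'$.

## 1. $\omega$-Categories and cones of presheaves on $\Theta$

### 1.1 Segal spaces

**Definition 1.1.** All $\omega$-categories are strict. The *suspension* $\Sigma A$ has two objects $0,1$, and its only nontrivial hom is $\Sigma A(0,1)=A$. For $\mathbf a=(a_1,\dots,a_m)$, let $[\mathbf a,m]$ be the $\omega$-category on the objects $0,\dots,m$ freely generated by homs $a_i$ from $i-1$ to $i$. We write $[a,m]$ if all $a_i$ equal $a$.

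The *globular sums* are obtained from $[0]$ by iterating this operation. They form the category $\Theta$, and those of dimension at most $n$ form $\Theta_n$. The globes are $\mathbf D_k=\Sigma^k[0]$.

Let $\mathcal P$ be the category of presheaves of spaces on $\Theta$. We view $\omega$-categories as objects of $\mathcal P$. The suspension extends to a relatively cocontinuous functor with
$$\Sigma X([\mathbf a,m])=\{0,1\}\sqcup\textstyle\coprod_i X(a_i).$$
Let $\mathrm W$ be the class generated by the maps $\Sigma^kw_{\mathbf a}$ for $k\geq0$, where
$$w_{\mathbf a}:\Sigma a_1\vee\dots\vee\Sigma a_m\to[\mathbf a,m].$$
It is also generated by the spine inclusions $\mathrm{Sp}_\theta\to\theta$, where $\mathrm{Sp}_{[0]}=[0]$ and $\mathrm{Sp}_{[\mathbf a,m]}=\Sigma \mathrm{Sp}_{a_1}\vee\dots\vee\Sigma\mathrm{Sp}_{a_m}$.

The $\mathrm W$-local objects are the *Segal spaces*, and form a category $\mathrm{Seg}$. Those with discrete values are exactly the $\omega$-categories [Ber02]. The class $\mathrm W$ is stable under $\Sigma$, under the duality $(-)^\circ$ reversing all cells, and under the duality $(-)^{op}$ reversing the odd cells.

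**Definition 1.2.** The *rows* of $X\in\mathcal P$ are the simplicial spaces $[m]\mapsto X([a,m])$. Its *columns* are the presheaves $a\mapsto X([a,m])$.

The $a$-th row of an $\omega$-category $B$ is the nerve of the category with the same objects and with hom sets $\mathrm{Hom}(a,B(x,y))$. The $m$-th column is $\coprod B(x_0,x_1)\times\dots\times B(x_{m-1},x_m)$.

**Lemma 1.3.** *Let $B$ and $Q$ be $\omega$-categories and $Z\subset B$ a full subcategory. Let $\mathrm{Cyl}(B,Z,Q)$ be the full subcategory of $B\times\Sigma Q$ on the objects $(b,0)$ with $b\in B$ and $(z,1)$ with $z\in Z$. The rows of*
$$B\sqcup_Z(Z\times\Sigma Q)\to \mathrm{Cyl}(B,Z,Q)$$
*are inner anodyne. So are the rows of $w_{\mathbf a}$.*

*Proof.* Passing to a row, we may suppose that $B$ is a category and $Q$ a set. A missing nondegenerate simplex is a string
$$x=(b_0\to\dots\to b_i\mid z_0\to\dots\to z_j),$$
where the bar is an arrow $(u:b_i\to z_0,\ q\in Q)$ and some $b_l$ is not in $Z$. If $u$ is not an identity, set
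$$x'=(b_0\to\dots\to b_i\xrightarrow{u}z_0\mid z_0\to\dots\to z_j),$$
with bar $(\mathrm{id},q)$. The pairs $(x,x')$ partition the missing nondegenerate simplices, and $x$ is the inner face $d_{i+1}x'$.

Attach the pairs in lexicographic order of $(\dim x,j)$. Any other missing nondegenerate face of $x'$ either has an identity as its bar, or is $d_{i+2}x'$, which has a smaller $j$. So it has already been attached.

The last assertion follows by induction on $m$, taking $B=[(a_1,\dots,a_{m-1}),m-1]$, $Z$ its last object, and $Q=a_m$. ∎

**Lemma 1.4.** *A map of $\mathcal P$ is in $\mathrm W$ if its rows are inner anodyne maps of simplicial sets, or if its columns are in $\mathrm W$.*

*Proof.* Let $\delta:\Delta\times\Theta\to\Theta$ send $([m],a)$ to $[a,m]$, and let $h$ be a map of presheaves on $\Delta\times\Theta$.

Inner anodyne maps lie in the class generated by the spine inclusions of $\Delta$ [JT07, Lemma 3.5]. So if $h$ has inner anodyne rows, it lies in the class generated by the maps $\mathrm{Sp}_{[m]}\boxtimes a\to[m]\boxtimes a$. The functor $\delta_!$ sends these to $w_{(a,\dots,a)}$.

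If $h$ has columns in $\mathrm W$, it lies in the class generated by these maps together with $[0]\boxtimes g$ and $[1]\boxtimes g$, for $g$ a generator of $\mathrm W$. The source and target of $g$ are iterated pushouts of representables, so $\delta_!$ sends these two maps to $\mathrm{id}_{[0]}$ and $\Sigma g$. In both cases $\delta_!h\in\mathrm W$.

It remains to show that the counit $\delta_!\delta^*X\to X$ is in $\mathrm W$. It is invertible for $[0]$. It is invertible for $\Sigma a$, because $\delta^*\Sigma a$ is $[1]\boxtimes a$ with each end collapsed to a point. It is therefore invertible for the source of $w_{\mathbf a}$. By Lemma 1.3 and the above, $\delta_!\delta^*w_{\mathbf a}\in\mathrm W$. So the counit is in $\mathrm W$ for representables, and hence for all $X$. ∎

**Lemma 1.5.** *The class $\mathrm W$ is stable under $-\times X$ for every $X\in\mathcal P$.*

*Proof.* For representable $X$, the rows of $w_{\mathbf a}\times X$ are inner anodyne. Hence $w_{\mathbf a}\times X\in\mathrm W$ for all $X$. A column of $\Sigma g\times X$ is a coproduct of identities and of products of $g$ with a column of $X$. Induction on $k$ then treats $\Sigma^kw_{\mathbf a}$. ∎

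### 1.2 Mapping cones

**Definition 1.6.** A *directed complex* is a nonnegatively graded chain complex $B$ of abelian groups, with submonoids $B_k^*\subset B_k$ of *positive* chains for $k\geq1$.

For any subset $S\subset B_0$, Steiner's formulas [Ste04] define an $\omega$-category $\nu(B,S)$. Its cells are the eventually zero arrays $(x_k^-,x_k^+)_{k\geq0}$ with
$$x_0^\pm\in S,\qquad x_k^\pm\in B_k^*\ \ (k\geq1),\qquad \partial x_{k+1}^\pm=x_k^+-x_k^-.$$
Direct sums of complexes give products of $\omega$-categories. If $B[1]_k=B_{k+1}$, then
$$\nu(B,S)(s,t)=\nu\big(B[1],\{h\in B_1^*:\partial h=t-s\}\big),$$
and composition along objects is addition. Negating the differential gives a complex $B^\circ$ with $\nu(B^\circ,S)=\nu(B,S)^\circ$.

The letter $A$ will denote a directed complex such that $A_0$ is free on a given set of *objects* and there is no nonzero positive cycle in degrees $\geq1$. The augmentation $e:A_0\to\mathbb Z$ sends each object to $1$, and $\nu A$ is formed with this set of objects.

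The complex $\Sigma A$ has objects $v_0,v_1$, and chains $\sigma x$ of degree $|x|+1$ for $x\in A$. We set $\partial\sigma x=\sigma\partial x$ if $|x|>0$, and $\partial\sigma x=e(x)(v_1-v_0)$ if $|x|=0$. Then $\nu\Sigma A=\Sigma\nu A$.

By [Ste04, Ste07], $\nu$ has a left adjoint $\lambda$ on augmented directed complexes. For a globular sum we have $\theta=\nu\lambda\theta$ and $\lambda[\mathbf a,m]=\Sigma\lambda a_1\vee\dots\vee\Sigma\lambda a_m$. The oriental $\mathrm O_n$ is $\nu$ of the normalized chain complex of the $n$-simplex.

**Construction 1.7.** The complex $A\star1$ is obtained from $A$ by adding an object $c$ and chains $xc$ of degree $|x|+1$. The chain $xc$ is positive when $x$ is, and
$$\partial(xc)=(\partial x)c-(-1)^{|x|}x,$$
where $\partial x$ means $e(x)$ in degree $0$. If $x+yc$ is a positive cycle, then $y=0$, and then $x=0$. So $A\star1$ is again of the above kind. Iterating from the point gives the chain complexes of the simplices.

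The *cone* $C:\mathcal P\to\mathcal P$ is the relatively cocontinuous functor with $C\emptyset=\{c\}$ and $C\theta=\nu(\lambda\theta\star1)$. There is a natural map $X\to CX$. We set $C^\circ X=(C(X^\circ))^\circ$.

**Lemma 1.8.** *There is a cocartesian square in $\mathcal P$, natural in $X$,*
$$\begin{array}{ccc}\Sigma X&\to&\Sigma C^\circ X\\ \downarrow&&\downarrow\\ VX&\to&C\Sigma X,\end{array}$$
*where $V$ is relatively cocontinuous and receives a natural map $\Sigma X\vee[1]\to VX$ in $\mathrm W$.*

*Proof.* For $a\in\Theta$, the $\omega$-category $C\Sigma a$ has objects $0,1,c$, and its homs from $0$ to $1$ and from $1$ to $c$ are $a$ and $[0]$. Its hom from $0$ to $c$ is $C^\circ a$. The identification sends $y+y'c$ to $\sigma y+(\sigma y')c$ in positive degrees, an object $y$ to $\sigma y+v_1c$, and the cone point to $v_0c$. Composition is the inclusion $a\to C^\circ a$.

Set $Va=[(a,[0]),2]\subset C\Sigma a$. A map from a globular sum to $C\Sigma a$ factors through $Va$ if it meets the object $1$, and through $\Sigma C^\circ a$ otherwise. These two subobjects intersect in $\Sigma a$, so the square is cocartesian. It is also cocartesian for $\emptyset$, with $V\emptyset=\{0\}\sqcup[1]$. Now extend by colimits. ∎

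**Construction 1.9.** A *datum over $A$* consists of a directed complex $B$, a chain map $f:A\to B$ preserving positive chains in degrees $\geq1$, and subsets $S,Z\subset B_0$ such that $Z+f(x)\subset S$ for every object $x$ of $A$. Write $\mathbf S=\nu(B,S)$ and $\mathbf Z=\nu(B,Z)$.

The *mapping cone* $M$ is $\nu$ of the complex $B\oplus\Sigma A$ with differential
$$\partial(h,\sigma x)=(\partial h-(-1)^{|x|}fx,\ \partial\sigma x)$$
and with objects $(s,v_0)$ for $s\in S$ and $(z,v_1)$ for $z\in Z$. It projects to $\Sigma\nu A$, with fibres $\mathbf S$ and $\mathbf Z$.

The chain map $(h,x+yc)\mapsto(h+fx,\sigma y)$ defines a functor $\mathbf Z\times\nu(A\star1)\to M$. On objects it is $(z,x)\mapsto(z+fx,v_0)$ and $(z,c)\mapsto(z,v_1)$.

For a presheaf $X$ over $\nu A$, put $M_X=M\times_{\Sigma\nu A}\Sigma X$. If $X=\theta$ is representable, this is the mapping cone of the datum restricted along $\lambda\theta\to A$. Extension by colimits therefore gives a transformation between relatively cocontinuous functors of $X$,
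$$\mu_X:\mathbf S\sqcup_{\mathbf Z\times X}(\mathbf Z\times CX)\to M_X.$$

The *tautological datum* has $f=\mathrm{id}_A$, $S$ the set of objects, and $Z=\{0\}$. For it, $\mathbf Z=[0]$ and $M=\nu(A\star1)$.

The rest of the section proves and exploits the following result.

**Theorem 1.10.** *The map $\mu_X$ is in $\mathrm W$ for every datum and every $X$. The functor $C$ preserves $\mathrm W$.*

The induction rests on the fact that the homs of a mapping cone are duals of mapping cones.

**Lemma 1.11.** *Consider a datum over $\lambda\theta$, where $\theta=[\mathbf a,m]$ and $m\geq1$. Let $s\in S$, $z\in Z$ and $H=M(s,z)$, which projects to $\theta$. Its fibre over $j$ is $P_j=\mathbf S(s,z+f(j))$. Let $H'$ be the full subcategory of $H$ over $\{1,\dots,m\}$.*

*Then $H^\circ$ is the mapping cone of a datum over $\lambda a_1^\circ$, with fibres $H'^\circ$ and $P_0^\circ$. If $m=1$, this identification is over $(\Sigma a_1)^\circ$. The dual of the corresponding map $\mu$ is*
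$$H'\sqcup_{P_0\times a_1}(P_0\times C^\circ a_1)\to H,\tag{1}$$
*given on the second summand, in positive degrees, by $(h,y+y'c)\mapsto(h+f\sigma y,\sigma y')$.*

*Proof.* The hom $H$ is $\nu$ of $B[1]\oplus\lambda\theta$, with $\partial(h,x)=(\partial h-(-1)^{|x|}fx,\partial x)$. Its objects are the pairs $(h,j)$ with $h$ an object of $P_j$.

Let $\theta'\subset\theta$ be the part on $1,\dots,m$, and let $B'$ be the subcomplex $B[1]\oplus\lambda\theta'$. Define $f':\lambda a_1\to B'$ by $f'y=(f\sigma y,0)$. Let $S'$ be the set of objects of $H'$, and let $Z'=\{(h,1):h\in P_0\}$. Then $Z'+f'(y)\subset S'$ for every object $y$. Moreover $\nu(B',S')=H'$. Since $\lambda\theta'$ has no nonzero positive cycle, $\nu(B',Z')=P_0$.

In positive degrees, $B[1]\oplus\lambda\theta=B'\oplus\Sigma\lambda a_1$. In degree $0$, embed the former in the latter by $(h,0)\mapsto((h,1),v_0)$ and $(h,j)\mapsto((h,j),v_1)$ for $j\geq1$. The differential becomes
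$$\partial(w,\sigma y)=(\partial w+(-1)^{|y|}f'y,\ \partial\sigma y).$$
Negating it and exchanging $v_0$ with $v_1$ gives the mapping cone of $(f':\lambda a_1^\circ\to B'^\circ,S',Z')$. The formula for (1) is that of Construction 1.9. ∎

*Proof of Theorem 1.10.* A column of $M_X$ is the coproduct of a column of $\mathbf S$, a column of $\mathbf Z$, and products
$$\mathbf S(s_0,s_1)\times\dots\times\big(M(s_i,z_0)\times_{\nu A}X\big)\times\dots\times\mathbf Z(z_{j-1},z_j).$$
The columns of any $\omega$-category over $[1]$ with fibres $\mathbf S$ and $\mathbf Z$ have the same form. Consider a map, or a square, of such objects that is the identity on $\mathbf S$ and $\mathbf Z$. By Lemmas 1.4 and 1.5, it is in $\mathrm W$, or cocartesian modulo $\mathrm W$, as soon as this holds on each hom from $s$ to $z$.

We prove by induction on the dimension of $\theta$ that $\mu_\theta$ and $M_{\mathrm{Sp}_\theta}\to M_\theta$ are in $\mathrm W$ for every datum over $\lambda\theta$.

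For an object $j$ of $\theta$, translation by $f(j)$ identifies $\mathbf Z$ with a full subcategory of $\mathbf S$. Let $K_j(Q)$ be the corresponding $\mathrm{Cyl}(\mathbf S,\mathbf Z,Q)$. Its hom from $s$ to $z$ is $P_j\times Q$. If $\theta=[0]$, then $M=K_0([0])$, and Lemmas 1.3 and 1.4 apply.

Now let $\theta=[\mathbf a,m]$ have positive dimension. By induction, the maps (1) are in $\mathrm W$.

*Step 1: the map $M_{\mathrm{Sp}_\theta}\to M_\theta$ is in $\mathrm W$.* It suffices to treat $H\times_\theta\mathrm{Sp}_\theta\to H$ for each $H=M(s,z)$. Let $H_i$ be the part of $H$ over $\Sigma a_i$. Comparing (1) for $\theta$ and for $\Sigma a_1$ shows that $H_1\sqcup_{P_1}H'\to H$ is in $\mathrm W$. By induction on $m$, so is
$$H_1\sqcup_{P_1}\dots\sqcup_{P_{m-1}}H_m\to H.$$
By Lemma 1.11, the map $H_i\times_{\Sigma a_i}\Sigma\mathrm{Sp}_{a_i}\to H_i$ is dual to the spine map of a mapping cone over $\lambda a_i^\circ$. It is thus in $\mathrm W$ by induction, and the claim follows.

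*Step 2: if $\theta=\Sigma a$, then $\mu_\theta\in\mathrm W$.* The maps in (1) commute with adding chains of $B$, that is, with composition by cells of $\mathbf S$ and $\mathbf Z$. So they are the homs of a commutative square formed by the span
$$K_1([0])\leftarrow K_0(a)\to K_0(C^\circ a)$$
and by $M$. Since (1) is in $\mathrm W$, this square is cocartesian modulo $\mathrm W$.

By Lemma 1.8, the source of $\mu_\theta$ is the pushout of
$$\mathbf S\sqcup_{\mathbf Z\times\theta}(\mathbf Z\times Va)\ \leftarrow\ \mathbf S\sqcup_{\mathbf Z}(\mathbf Z\times\Sigma a)\ \to\ \mathbf S\sqcup_{\mathbf Z}(\mathbf Z\times\Sigma C^\circ a).$$
By the formulas in Lemmas 1.8 and 1.11, $\mu_\theta$ is induced by a map from this span to the previous one. Its middle and right components are in $\mathrm W$ by Lemmas 1.3 and 1.4. For the left component, $Va$ can be replaced by $\theta\vee[1]$ modulo $\mathrm W$. This gives $\mathbf S\sqcup_{\mathbf Z}(\mathbf Z\times[1])\to K_1([0])$, to which the same lemmas apply.

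*Step 3: the general case.* The spine is an iterated pushout of globes of dimension at most $\dim\theta$. So $\mu_{\mathrm{Sp}_\theta}\in\mathrm W$ by Step 2 and the induction hypothesis. By Step 1,
$$\mathbf S\sqcup_{\mathbf Z\times\mathrm{Sp}_\theta}(\mathbf Z\times C\mathrm{Sp}_\theta)\to M_\theta$$
is in $\mathrm W$. For the tautological datum, this implies that $C\mathrm{Sp}_\theta\to C\theta$ is in $\mathrm W$. For an arbitrary datum, Lemma 1.5 and two out of three then give $\mu_\theta\in\mathrm W$.

This completes the induction. The assertion on $\mu_X$ follows by colimits. We have also shown that $C$ sends spine inclusions into $\mathrm W$. ∎

**Corollary 1.12.** *The natural maps $C\mathrm O_n\to\mathrm O_{n+1}$ and $CX\sqcup_X[0]\to\Sigma X$ are in $\mathrm W$.*

*Proof.* For the first, take the tautological datum. For the second, take $B=0$ when $X$ is representable, and extend by colimits. ∎

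For $g:X\to X'$, write $\hat Cg$ for the map $CX\sqcup_XX'\to CX'$, and define $\hat C^\circ g$ likewise.

**Corollary 1.13.** *Let $g:X\to[0]$ and $k\geq0$. In $\mathrm{Seg}$, the map $\hat C(\Sigma^kg)$ is a cobase change of $\Sigma^{k+1}g$.*

*Proof.* For $k=0$ this is Corollary 1.12. For any $h:X\to X'$, we have $VX\sqcup_{\Sigma X}\Sigma X'\simeq VX'$ in $\mathrm{Seg}$, where $\Sigma X$ is included on the objects $0,1$. So Lemma 1.8 shows that $\hat C(\Sigma h)$ is a cobase change of $\Sigma\hat C^\circ h$. Since $\Sigma$ commutes with $(-)^\circ$, up to exchanging the two objects, we conclude by induction on $k$, for all $g$ at once. ∎

### 1.3 Separated and complete Segal spaces

**Definition 1.14.** Let $E^{eq}$ be $[3]$ with each of the edges $02$ and $13$ collapsed to a point. Consider the maps
$$g_{\mathrm s}:[0]\sqcup_{[1]}[0]\to[0],\qquad g_{\mathrm c}:E^{eq}\to[0].$$
A Segal space $Y$ is *separated* if it is local for all $\Sigma^kg_{\mathrm s}$. Equivalently, every $Y(\mathbf D_k)\to Y(\mathbf D_{k+1})$ is a monomorphism. It is *complete* if it is local for all $\Sigma^kg_{\mathrm c}$. On $\Theta_n$, we impose these conditions for $k<n$. We write $\mathrm{Seg}^{\mathrm s}$ for the category of separated Segal spaces on $\Theta$.

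Strict $\omega$-categories are separated. So are complete Segal spaces. Indeed, for a Segal space on $\Delta$, the maps from $E^{eq}$ form a union of components of the space of arrows [Rez10, §10], and this applies to each iterated hom.

**Proposition 1.15.** *The functors $C$, $\Sigma$ and $(-)^{op}$ preserve the class generated by $\mathrm W$ and the $\Sigma^kg_{\mathrm s}$. The same holds with $g_{\mathrm c}$.*

*Proof.* For either $g$, the map $C\Sigma^kg$ is a cobase change of $\Sigma^kg$ followed by $\hat C\Sigma^kg$. Apply Theorem 1.10 and Corollary 1.13. The claim for $\Sigma$ is clear. For $(-)^{op}$, note that $g$ is isomorphic to each of its duals. ∎

Thus $C$ induces a left adjoint from $\mathrm{Seg}^{\mathrm s}$ to its pointed objects. We denote the right adjoint by $(Y,y)\mapsto Y_{/y}$.

**Construction 1.16.** Let $\tau^i_k:\Theta\to\Theta_k$ be left adjoint to the inclusion; it collapses the cells above dimension $k$. For $Y\in\mathrm{Seg}^{\mathrm s}$, put $\tau_kY=Y\circ\tau_k^i$.

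This is a Segal space, since $\tau^i_k\Sigma=\Sigma\tau^i_{k-1}$, $\tau^i_k[\mathbf a,m]=[\tau^i_{k-1}\mathbf a,m]$, and $\tau_0^i$ is constant. Its value on $\mathbf D_j$ is $Y(\mathbf D_{\min(j,k)})$. So it is separated, and $\tau_kY\to Y$ is a monomorphism. A map from an $\omega$-category to $Y$ factors through $\tau_kY$ if and only if each of its cells does. This is automatic for a $k$-category.

We say that $Y$ has *dimension at most $k$* if $\tau_kY=Y$. Restriction identifies such objects with the separated Segal spaces on $\Theta_k$. Completeness is preserved and reflected, since the conditions above level $k-1$ are automatic.

For $n\geq1$, a map $\mathrm O_n\to Y$ is *thin* if it factors through $\tau_{n-1}Y$.

**Lemma 1.17.** *A map $v:\mathrm O_n\to Y_{/y}$ is thin if and only if its adjoint $\bar v:\mathrm O_{n+1}\to Y$ and the restriction $\bar v|_{\mathrm O_n}$ are both thin.*

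*Proof.* Suppose $v$ is thin. For each $\theta\to\mathrm O_n$, the map $\theta\to Y_{/y}$ factors through $\theta'=\tau^i_{n-1}\theta$. So $C\theta\to Y$ factors through the $n$-category $C\theta'$, and $\theta\to Y$ through the $(n-1)$-category $\theta'$. Taking colimits over $\theta$ gives both conditions.

Conversely, suppose both conditions hold. A cell $\mathbf D_n\to\mathrm O_n$ then gives a map $C\mathbf D_n\sqcup_{\mathbf D_n}\mathbf D_{n-1}\to\tau_nY$. By Corollary 1.13, $\hat C(\mathbf D_n\to\mathbf D_{n-1})$ is a cobase change of $\mathbf D_{n+1}\to\mathbf D_n$, for which $\tau_nY$ is local. So the map extends to $C\mathbf D_{n-1}$. Hence $v$ sends every $n$-cell into $\tau_{n-1}(Y_{/y})$. ∎

## 2. Cones and suspensions of complicial sets

### 2.1 The complicial model structures

**Definition 2.1.** A *stratified set* is a simplicial set with a set of *thin* simplices of positive dimension, containing the degenerate ones. Simplicial sets carry the minimal stratification, and $K^\sharp$ denotes the maximal one. We use the following stratifications of simplices.

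- In $\Delta^n_t$, the top simplex is thin.
- In $\Delta^k[n]$, the faces containing $\{k-1,k,k+1\}\cap[n]$ are thin. Its $k$-th horn $\Lambda^k[n]$ has the induced stratification.
- In $\Delta^k[n]'$, the faces $d_{k\pm1}$ that exist are also thin. In $\Delta^k[n]''$, so is $d_k$.
- In $\Delta^3_{eq}$, the edges $02$ and $13$ and all simplices of dimension at least $2$ are thin.

The *elementary extensions of index $(k,n)$* are the horn $\Lambda^k[n]\to\Delta^k[n]$, for $n\geq1$, and the thinness extension $\Delta^k[n]'\to\Delta^k[n]''$, for $n\geq2$. A map is *anodyne* if it is a transfinite composite of pushouts of these. It is *right anodyne* if only indices with $k>0$ are used. A *complicial set* has the right lifting property against anodyne maps. It is *$n$-complicial* if its simplices of dimension greater than $n$ are thin.

In a join, $x\star y$ is thin if $x$ or $y$ is. In a product, $(x,y)$ is thin if both are. The *saturation extensions* are the maps $\Delta^l\star j\star\Delta^m$ for $l,m\geq-1$, where $j:\Delta^3_{eq}\to(\Delta^3)^\sharp$.

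We set $\Sigma K=(K\star\Delta^0)\sqcup_K\Delta^0$ and $\mathsf D_k=\Sigma^k\Delta^0$. The functor $\tau^i_n$ makes all simplices of dimension greater than $n$ thin.

The *Street nerve* $\mathrm NB$ of an $\omega$-category has the functors $\mathrm O_n\to B$ as its simplices. Such a simplex is thin if it sends the top generator to an identity. This agrees with Construction 1.16.

**Theorem 2.2** ([Ver08, Theorem 100], [OR20, Theorem 1.25]). *Stratified sets carry a combinatorial cartesian model structure whose cofibrations are the monomorphisms and whose fibrant objects are the complicial sets. Anodyne maps are acyclic, and $(-)^\sharp$ is left Quillen from the Kan–Quillen structure. The $n$-complicial structure is the left Bousfield localization at the maps $\Delta^k\to\Delta^k_t$ for $k>n$. The saturated structures are the further localizations at the saturation extensions.*

We write $\mathcal K$ for the $(\infty,1)$-category of the first structure, and $\mathcal K_n\subset\mathcal K$ for that of the $n$-complicial structure.

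**Theorem 2.3** ([Mae23, Theorem 2.1]; see also [GOR23]). *The canonical map $\Delta^n\to\mathrm N\mathrm O_n$ is anodyne.*

**Lemma 2.4.**

1. *The inclusion $A\times\{1\}\to A\times\Delta^1_t$ is right anodyne. Dually, $A\times\{0\}\to A\times\Delta_t^1$ is anodyne.*
2. *If $K\to K'$ is elementary of index $(k,n)$, then $(K\star\Delta^0)\cup K'\to K'\star\Delta^0$ is a pushout of the extension of the same kind of index $(k,n+1)$. Dually, $(\Delta^0\star K)\cup K'\to\Delta^0\star K'$ is a pushout of that of index $(k+1,n+1)$. In particular, the latter map is right anodyne whenever $K\to K'$ is anodyne.*
3. *The functor $\tau^i_n$ preserves anodyne maps.*

*Proof.* (1) Build $A$ from the maps $\partial\Delta^m\to\Delta^m$ and $\Delta^m\to\Delta^m_t$. For $0\leq i\leq m$, consider the simplex
$$p_i=((0,0),\dots,(i,0),(i,1),\dots,(m,1))$$
of the prism. Its faces containing both $(i,0)$ and $(i,1)$ are thin. For the first kind of cell, attach $p_0,\dots,p_m$ in order, along horns of index $(i+1,m+1)$. For the second kind, make the faces $d_{i+1}p_i$ thin in the same order, by thinness extensions of the same indices.

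(2) For a horn, the new simplices are the top simplex of $\Delta^n\star\Delta^0$ and its $k$-th face, which is not thin. For a thinness extension, this face is the only new thin simplex. In both cases the faces containing $\{k-1,k,k+1\}\cap[n+1]$ are thin. In the second case, so are the faces $d_{k\pm1}$.

(3) A horn is sent to a pushout of itself, followed by a thinness extension if its missing face has dimension greater than $n$. A thinness extension is sent to a pushout of itself. ∎

**Lemma 2.5.** *A functor from stratified sets to an $(\infty,1)$-category that inverts anodyne maps inverts all weak equivalences. If it also preserves coproducts and pushouts along monomorphisms, the induced functor on $\mathcal K$ preserves colimits.*

*Proof.* By Lemma 2.4(1), the functor inverts $A\times\Delta^1_t\to A$, and hence inverts homotopy equivalences. Every object has a functorial anodyne map to a complicial set, and weak equivalences between complicial sets are homotopy equivalences. This proves the first claim. The second holds because coproducts and pushouts along monomorphisms compute the coproducts and pushouts of $\mathcal K$ (see [Cis19, Chapter 7]). ∎

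Consequently $-\star\Delta^0$, $\Delta^0\star-$, $\Sigma$ and $\tau^i_n$ induce relatively cocontinuous endofunctors of $\mathcal K$.

**Lemma 2.6.** *For $k\geq n$, the projection $\tau^i_n\mathsf D_k\to\tau^i_n\mathsf D_n=\mathsf D_n$ is a weak equivalence. Hence the objects of $\mathcal K_n$ are local for $\mathsf D_k\to\mathsf D_n$. Moreover, $\Delta^{n+1}_t\in\mathcal K_n$.*

*Proof.* Since $\tau^i_0\Sigma=\tau^i_0\Sigma\tau^i_0$, induction gives $\tau_0^i\mathsf D_k\simeq\tau^i_0\Sigma\Delta^0=\Delta^1_t\simeq\Delta^0$ for $k\geq1$. The general case follows from $\tau^i_n\Sigma=\Sigma\tau^i_{n-1}$. The second claim follows because objects of $\mathcal K_n$ are local for every map $K\to\tau^i_nK$.

By Lemma 2.4(3), the right adjoint of $\tau^i_n$ sends a complicial set to an $n$-complicial subset. A fibrant replacement of $\Delta_t^{n+1}$ factors through this subset. So $\Delta^{n+1}_t$ is a retract in $\mathcal K$ of an object of $\mathcal K_n$. ∎

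### 2.2 Formula for the cone of a suspension

**Theorem 2.7.** *For every stratified set $A$, there is a cocartesian square in $\mathcal K$*
$$\begin{array}{ccc}\Sigma A&\to&\Sigma(\Delta^0\star A)\\ \downarrow&&\downarrow\\ \Delta^1\vee\Sigma A&\to&\Delta^0\star\Sigma A.\end{array}$$
*The right vertical map has a retraction as a map of objects bipointed by their first and last vertices.*

*Proof.* Let $K$ be a stratified set whose underlying simplicial set is equipped with a map to $\Delta^1$. Let $TK$ be the simplicial set $(K\star\{c\})\sqcup_K\Delta^1$. Declare thin the degenerate simplices and the simplices $x\star c$ with $x$ thin in $K$. The functor $T$ preserves pushouts and transfinite composites.

It sends right anodyne maps to anodyne maps. Indeed, as in Lemma 2.4(2), it sends an elementary extension of index $(k,n)$ with $k>0$ to a pushout of the one of index $(k,n+1)$. The only new point is that the attaching map must preserve the thin faces not containing $c$. Since $0<k<n+1$, these have dimension at least $2$, so they become degenerate in $\Delta^1$.

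Let $I=A\times\Delta^1_t$, with ends $A_0$ and $A_1$. Map $\Delta^0\star I$ to $\Delta^1$ by the projection, sending the cone point to $0$. By Lemma 2.4, the three inclusions
$$A_1\to I,\qquad\Delta^0\star A_1\to\Delta^0\star I,\qquad(\Delta^0\star A_0)\cup I\to\Delta^0\star I$$
are right anodyne. Put $Q=T(\Delta^0\star I)$. Applying $T$ gives anodyne maps
$$\Delta^1\vee\Sigma A\to TI,\qquad\Delta^0\star\Sigma A\to Q,\qquad\Sigma(\Delta^0\star A)\sqcup_{\Sigma A}TI\to Q.$$
These provide the square.

Collapsing $\Delta^1$ and projecting $I$ to $A$ defines a map $Q\to\Sigma(\Delta^0\star A)$. It is the identity on $\Sigma(\Delta^0\star A_0)$, and so gives the retraction. ∎

Let $\mathcal R\subset\mathcal K$ be the full subcategory of retracts of the simplices $\Delta^n$.

**Corollary 2.8.** *If $X_1,\dots,X_m\in\mathcal R$, then $\Sigma X_1\vee\dots\vee\Sigma X_m\in\mathcal R$.*

*Proof.* We show that this object is a bipointed retract of some $(\Delta^n,0,n)$.

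By Theorem 2.7, $\Sigma\Delta^n$ is a bipointed retract of $\Delta^0\star\Sigma\Delta^{n-1}$. By induction, it is a bipointed retract of $\Delta^{n+1}$. This treats each $\Sigma X_i$.

It remains to treat $\Delta^p\vee\Delta^q$. Let $\Delta'$ be $\Delta^{p+q}$ in which we make thin the faces containing $p$ together with a smaller and a larger vertex. The composite
$$\Delta^p\vee\Delta^q\to\Delta^{p+q}\to\Delta'$$
is anodyne: attach these faces in order of dimension, each along its horn at the vertex $p$. So the first map has a bipointed retraction in $\mathcal K$. ∎

**Corollary 2.9.** *The globes $\mathsf D_k$ generate $\mathcal K$ under colimits.*

*Proof.* Let $\mathcal G$ be their closure under colimits. A relatively cocontinuous endofunctor preserves $\mathcal G$ if it sends $\emptyset$ and the globes into $\mathcal G$. This applies to $\Sigma$, and to $\tau^i_n$ by Lemma 2.6. It also applies to $\Delta^0\star-$. Indeed $\Delta^0\star\mathsf D_0=\mathsf D_1$, and Theorem 2.7 gives $\Delta^0\star\mathsf D_k\in\mathcal G$ by induction on $k$.

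Hence $\mathcal G$ contains every $\Delta^n$ and every $\Delta^n_t=\tau^i_{n-1}\Delta^n$. These generate $\mathcal K$. ∎

## 3. Comparison of the two models

### 3.1 The realization functor

**Construction 3.1.** Let $K$ be a stratified set with underlying simplicial set $K^\flat$. For $Y\in\mathrm{Seg}^{\mathrm s}$, define
$$Y(K)\subset\lim_{\Delta^n\to K^\flat}\mathrm{Map}(\mathrm O_n,Y)$$
as the union of the components on which the thin simplices of $K$ give thin maps. The condition is automatic for degenerate simplices, since $\mathrm O_{n-1}$ is an $(n-1)$-category.

The functor $Y\mapsto Y(K)$ is corepresented by an object $LK$ of $\mathrm{Seg}^{\mathrm s}$. It is obtained from $\operatorname{colim}\mathrm O_n$ by pushing out along the epimorphism $\mathbf D_n\to\mathbf D_{n-1}$ at every $n$-cell of every thin $n$-simplex.

The functor $L$ preserves coproducts and pushouts along monomorphisms. Indeed, these are colimits of the underlying simplicial spaces, and a nondegenerate thin simplex of such a colimit comes from a thin simplex of one of the pieces.

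**Lemma 3.2.** *There are natural equivalences*
$$L(K^{op})\simeq(LK)^{op},\qquad L(K\star\Delta^0)\simeq CLK,\qquad L\Sigma K\simeq\Sigma LK.$$

*Proof.* The first comes from the isomorphisms $\mathrm O_n^{op}\cong\mathrm O_n$ that reverse the vertices.

For simplicial sets, the second follows from Corollary 1.12 by colimits. The nondegenerate thin simplices of $K\star\Delta^0$ are the $x$ and the $x\star\Delta^0$ with $x$ thin in $K$. So Lemma 1.17 identifies the thinness conditions on the two sides.

The third follows from the second and Corollary 1.12. ∎

**Proposition 3.3.** *The functor $L$ inverts the elementary extensions.*

*Proof.* We have $Y(\Delta^1_t)=\mathrm{Map}([1],\tau_0Y)=Y([0])$. This treats the horns of index $(0,1)$ and $(1,1)$.

By Lemma 1.8, $\mathrm O_2=[2]\sqcup_{[1]}\mathbf D_2$. Hence $Y(\Delta^1[2])=\mathrm{Map}(\mathrm O_2,\tau_1Y)=Y([2])$. The Segal condition then treats the horn of index $(1,2)$.

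By Lemma 3.2, the monomorphisms inverted by $L$ are stable under the two operations of Lemma 2.4(2). The first operation sends the horn of index $(k,n)$ exactly to that of index $(k,n+1)$ if $k<n$. The second sends it exactly to that of index $(k+1,n+1)$ if $k>0$. Every horn arises in this way from the three above.

For a thinness extension, $Y(\Delta^k[n]'')\to Y(\Delta^k[n]')$ is an inclusion of components, so we need only show that it is surjective. Let $x\in Y(\Delta^k[n]')$ and put $Y'=\tau_{n-2}Y$. All faces $d_ix$ with $i\neq k$ are thin, so the restriction of $x$ to the horn lies in $Y'(\Lambda^k[n])$. The horn inclusion induces equivalences for both $Y'$ and $Y$. Hence $x$ lies in $Y'(\Delta^k[n])$, and $d_kx$ is thin. ∎

By Lemma 2.5, we obtain an adjunction
$$L:\mathcal K\rightleftarrows\mathrm{Seg}^{\mathrm s}:\mathcal N.$$

For an $\omega$-category $B$, we have $B(K)=\mathrm{Hom}(K,\mathrm NB)$. So this set-valued functor of $K$ inverts weak equivalences. It follows that $\mathrm NB$ is fibrant, that its mapping spaces are these sets, and that $\mathcal NB\simeq\mathrm NB$.

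Theorem 2.3 now says that the unit $X\to\mathcal NLX$ is invertible for simplices. It is therefore invertible on $\mathcal R$. In particular, **$L$ is fully faithful on $\mathcal R$**.

### 3.2 The inverse functor

**Proposition 3.4.** *The functor $\theta\mapsto\mathcal N\theta$ takes values in $\mathcal R$, and extends to a left adjoint $F:\mathrm{Seg}^{\mathrm s}\to\mathcal K$. There are natural equivalences $\phi:LF\simeq\mathrm{id}$ and $F\Sigma\simeq\Sigma F$.*

*Proof.* Every globular sum has the form $LX$ with $X\in\mathcal R$. This holds for $[0]$. If $a_i\simeq LX_i$, then
$$[\mathbf a,m]\simeq L(\Sigma X_1\vee\dots\vee\Sigma X_m)$$
by Lemma 3.2, and Corollary 2.8 applies. Since the unit is invertible on $\mathcal R$, we get $\mathcal N\theta\in\mathcal R$, and the counit $L\mathcal N\theta\to\theta$ is invertible.

Let $F:\mathcal P\to\mathcal K$ be the extension by colimits. Then $LF$ is the localization $\mathcal P\to\mathrm{Seg}^{\mathrm s}$. As $\Sigma\mathcal N\theta\in\mathcal R$, the unit gives a natural bipointed equivalence $\Sigma\mathcal N\theta\simeq\mathcal N\Sigma\theta$. Hence $F\Sigma\simeq\Sigma F$.

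The source and target of $Fw_{\mathbf a}$ lie in $\mathcal R$ by Corollary 2.8, and $L$ inverts this map. So it is invertible. The map $Fg_{\mathrm s}$ is represented by $\Delta^1_t\sqcup_{\Delta^1}\Delta^1_t\to\Delta^1_t$, which is an isomorphism. Since $F$ commutes with $\Sigma$, it inverts all $\Sigma^kw_{\mathbf a}$ and all $\Sigma^kg_{\mathrm s}$. It therefore factors through $\mathrm{Seg}^{\mathrm s}$. ∎

Let $G$ be the right adjoint of $F$. Since $GX(\mathbf D_k)=\mathrm{Map}(\mathsf D_k,X)$, Lemma 2.6 shows that $GX$ has dimension at most $n$ whenever $X\in\mathcal K_n$.

**Theorem 3.5.** *The functors $L$ and $F$ are inverse equivalences between $\mathcal K$ and $\mathrm{Seg}^{\mathrm s}$.*

*Proof.* We construct a transformation $\epsilon:FL\to\mathrm{id}$ with $L\epsilon\simeq\phi L$.

The adjoint of $\phi$ is a transformation $F\to\mathcal N$. On simplices, let $\epsilon$ be the composite
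$$FL\Delta^n\to\mathcal NL\Delta^n\simeq\Delta^n.$$
It is natural in $[n]$ and satisfies $L\epsilon\simeq\phi L$. Every simplicial set is the homotopy colimit of its simplices, so $\epsilon$ extends to simplicial sets.

Let $K$ be a stratified set. The map $K^\flat\to K$ is a cofibration with $K\sqcup_{K^\flat}K=K$, so it is an epimorphism in $\mathcal K$. So are its images under $L$ and $FL$. We claim that
$$FLK^\flat\to K^\flat\to K$$
factors through $FLK$. The object $K$ is obtained from $K^\flat$ by pushout along maps $\Delta^n\to\Delta^n_t$, so we may suppose that $K=\Delta^n_t$. By adjunction, the claim then says that a certain map $\mathrm O_n\to G\Delta^n_t$ is thin. This holds because $\Delta^n_t\in\mathcal K_{n-1}$, so that $G\Delta^n_t$ has dimension at most $n-1$.

These factorizations are unique and natural in $K$. Indeed, a map factors through an epimorphism exactly when the corresponding cobase change of the epimorphism is invertible, and in a functor category this is a pointwise condition. We thus obtain $\epsilon$ on stratified sets, and hence on $\mathcal K$. Uniqueness also gives $L\epsilon\simeq\phi L$.

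In particular, $L\epsilon$ is invertible. The component of $\epsilon$ at $\mathsf D_k$ has source $F\mathbf D_k\simeq\mathsf D_k$. It is thus a map of $\mathcal R$ inverted by $L$, and so is invertible. Since $FL$ preserves colimits, Corollary 2.9 shows that $\epsilon$ is invertible. ∎

### 3.3 Conclusion

**Lemma 3.6.** *The saturation extensions and the maps $\Sigma^kj$, for $k\geq0$, generate the same class in $\mathcal K$. Moreover, $L\Sigma^kj\simeq\Sigma^kg_{\mathrm c}$.*

*Proof.* The spine inclusion $\Delta^1\vee\Delta^1\vee\Delta^1\to\tau^i_1\Delta^3$ is anodyne: attach $012$, $123$, $013$ and $0123$ along inner horns, then make $023$ thin. So $L\tau^i_1\Delta^3\simeq[3]$. Making the edges $02$ and $13$ thin gives $L\Delta^3_{eq}\simeq E^{eq}$. As $(\Delta^3)^\sharp\simeq\Delta^0$, we have $Lj\simeq g_{\mathrm c}$. The last assertion follows from Lemma 3.2.

By Theorem 3.5, Lemma 3.2 and Proposition 1.15, the class generated by the $\Sigma^kj$ is stable under $-\star\Delta^0$ and $(-)^{op}$. It is therefore stable under $\Delta^0\star-$, and contains the saturation extensions.

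Conversely, the class generated by the saturation extensions is stable under $-\star\Delta^0$, because its set of generators is. It is therefore stable under $\Sigma$, and contains the $\Sigma^kj$. ∎

**Theorem 3.7.** *Let $n\in\mathbb N\cup\{\omega\}$.*

1. *The saturated $n$-complicial model structure presents the complete Segal spaces on $\Theta_n$. That is, it is a model of $(\infty,n)$-categories.*
2. *The $n$-complicial model structure presents the separated Segal spaces on $\Theta_n$.*

*In each case, the functor $\theta\boxtimes S\mapsto\mathrm N\theta\times S^\sharp$ is a left Quillen equivalence from the corresponding localization of the projective model structure on simplicial presheaves on $\Theta_n$. It is compatible with the nerves of strict $n$-categories.*

*Proof.* For $n=\omega$, assertion (2) is Theorem 3.5. Let $n$ be finite. We have seen that $G\simeq L$ sends $\mathcal K_n$ to objects of dimension at most $n$. Conversely, if $Y$ has dimension at most $n$, then $Y(\Delta^k_t)=Y(\Delta^k)$ for $k>n$, so $\mathcal NY\in\mathcal K_n$. This proves (2).

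By Lemma 3.6, the equivalence matches the saturated objects with the complete ones. This proves (1).

By Theorem 2.2, the displayed functor is left Quillen for the projective structure. Its derived right adjoint sends $X$ to $\theta\mapsto\mathrm{Map}(\mathrm N\theta,X)$, which is the restriction of $GX$ to $\Theta_n$. By (1) and (2), the adjunction descends to the stated localizations and becomes a Quillen equivalence. Finally, the right adjoint sends $\mathrm NB$ to $B$, since $\mathrm{Map}(\mathrm N\theta,\mathrm NB)=\mathrm{Hom}(\theta,B)$. ∎

The identity functor is a Quillen equivalence between the projective and injective structures. So this also gives the zigzag over strict $n$-categories required by the definition of a model in [Lou22].

We finish by showing that the word "separated" cannot be removed.

**Proposition 3.8.** *For $1\leq n\leq\omega$, the category $\mathcal K_n$ is not equivalent to the category of all Segal spaces on $\Theta_n$.*

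*Proof.* In both categories the $0$-truncated objects are the strict $n$-categories; for $\mathcal K_n$, this follows from Theorem 3.7.

Among them, $[1]$ is the only one with exactly two points and exactly five subobjects. Indeed, an $n$-category with two objects has four discrete subobjects, so the condition says that it is its own only non-discrete subobject. Its endomorphism homs are then trivial, so it contains a copy of $[1]$, and equals it. Any equivalence would therefore preserve the map $[1]\to[0]$.

In $\mathcal K_n$ this map is represented by the cofibration $\Delta^1\to\Delta^1_t$. It is an epimorphism, because $\Delta^1_t\sqcup_{\Delta^1}\Delta^1_t=\Delta^1_t$.

Among all Segal spaces it is not an epimorphism. The nerve of the circle group defines a Segal space $Y([\mathbf a,m])=(S^1)^m$. For it, the map $Y([0])\to Y([1])$ is $*\to S^1$, which is not a monomorphism of spaces. ∎

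**Remark 3.9.** The step of [Lou22] that is affected is the comparison between presheaves on $\Theta_n\times\Delta$ and stratified presheaves on $\Xi_n$. The functor $q$ used there as a homotopy inverse sends the trivial fibration $(\mathbf D_k)_t\sqcup_{\mathbf D_k}(\mathbf D_k)_t\to(\mathbf D_k)_t$ to a model of $\Sigma^{k-1}g_{\mathrm s}$. This map is not in $\mathrm W$. It does become invertible among complete Segal spaces, so the objection does not apply to the saturated statement.
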